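\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\deq}{\stackrel{d}{=}}
\newcommand{\mean}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cone}{\mathcal C}
\newcommand{\Bt}{\mathrm B}

\begin{document}
\title[The absence of closed forms for three or more queues]{The absence of closed forms for three or more queues with simultaneous arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $K$ parallel queues fed by one Poisson stream of jobs, and the dual risk model with $K$ books. For $K=2$ this model has been solved exactly. We prove that solutions of the same kind do not exist for $K\geq3$. With exponential servers, the mean response time, as a function of the service rates, satisfies no algebraic differential equation in any one of them. For three identical servers, the transform of the response time satisfies no such equation either, at all but countably many loads.

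For generic service time distributions we prove more: the partial derivatives of the joint workload transform in two of its variables are algebraically independent. The transform therefore cannot be assembled from algebraic functions and finitely many analytic functions of one variable, however these are chosen. The proofs rest on arithmetic properties of the spectra of spherical triangles.
\end{abstract}

\maketitle

\section{Introduction}

The Pollaczek-Khinchine formula gives the workload transform of the $M/G/1$ queue, and with it the ruin probability in the Cram\'er-Lundberg model. It is an old problem to find its analogue for $K$ parallel queues with simultaneous arrivals or, dually, for $K$ insurance books hit by the same claim events. The queueing model is known as the fork-join queue. Its main performance measure is the response time, the time until all $K$ parts of a job have been served.

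For two queues the problem has been solved. Flatto and Hahn \cite{FH} found an algebraic generating function for exponential servers, and Wright \cite{Wright} added dedicated arrivals. Nelson and Tantawi \cite{NT} obtained the mean response time $(12-\rho)/(8(\mu-\lambda))$ for identical servers with load $\rho=\lambda/\mu$. De Klein \cite{DeKlein} and Cohen \cite{Cohen} treated general service times by the boundary value method, which reduces the problem to two functions of one variable.

For $K\geq3$, Badila, Boxma, Resing and Winands \cite{BBRW} found the workload transform when the service times of a job are almost surely ordered; see \cite{KB} for L\'evy input. Without an ordering one has had to rely on bounds and approximations \cite{BMS,NT,VM}, even for the mean response time with exponential servers; see the survey \cite{Thomasian} and the recent account in \cite{GIP}. The authors of \cite{BBRW} suggest that the general problem is intractable beyond two dimensions.

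We prove this in two precise senses. First, for every $K\geq3$ the mean response time of the exponential fork-join queue is not differentially algebraic in the rates. No finite expression in algebraic, elementary, hypergeometric or elliptic functions, with compositions, inverses and primitives, can therefore equal it. A similar result holds for the transform of the response time. Second, for generic service times the workload transform cannot be reduced to functions of one variable at all. Solutions of the form produced by the boundary value method thus do not exist in dimension three.

Differential transcendence has been studied for two-dimensional walks and reflected Brownian motions by means of difference Galois theory \cite{DHRS,BEFHR}. Our route goes back to Ostrowski \cite{Ostrowski}, who showed that an algebraic differential equation restricts the exponents of a Dirichlet series. He used this to prove that $\sum x^n/n^s$ is not a superposition of functions of one variable and algebraic functions. Our exponents arise in heavy traffic from the eigenvalues of a spherical triangle. The first eigenvalue of a cone has been used to exclude \emph{linear} differential equations for lattice walks \cite{BRS,BPRT}. For the triangle of the exponential model it has been computed to high precision \cite{DS}. Nonlinear equations require information on infinitely many eigenvalues, and obtaining it is the core of this paper.

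Section \ref{S model} describes the model and the two notions of closed form. Section \ref{S three} analyses three queues in heavy traffic. Section \ref{S K} treats the response time (Theorems \ref{T transform} and \ref{T mean}), and Section \ref{S general} treats general service times (Theorem \ref{T general}). Section \ref{S relation} compares the results with the solved cases, and Section \ref{S conclusions} lists what remains open. Three technical lemmas are proved in the Appendix.

\section{The model and two notions of closed form}\label{S model}

Jobs arrive according to a Poisson process with rate $\lambda$. They bring i.i.d.\ service vectors, distributed as $B=(B^{(1)},\dots,B^{(K)})$, to $K$ first-come first-served servers of unit speed. Components may be zero, so dedicated arrival streams are included. Let $\phi$ be the Laplace-Stieltjes transform (LST) of $B$. The letters $C$ and $\delta$ denote positive constants which may change from line to line.

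\smallskip\noindent
{\bf Assumption 1.} $\lambda\mean B^{(i)}<1$ for all $i$, and $\mean e^{\delta|B|}<\infty$ for some $\delta>0$.
\smallskip

Let $X^{(i)}(t)$ be the work brought to queue $i$ during $[0,t]$, minus $t$. The stationary workload vector satisfies
\begin{equation}\label{duality}
V\deq\Big(\sup_{t\geq0}X^{(i)}(t)\Big)_{i\leq K}.
\end{equation}
Thus $\prb(V\leq u)$ is the probability that all books of the dual risk model survive from initial capital $u$ \cite[Section 2]{BBRW}. With $\psi(s):=\mean e^{-s\cdot V}$, this survival probability has Laplace transform $\psi(s)/(s_1\cdots s_K)$. The response time is
\[
S:=\max_i\,(V^{(i)}+B^{(i)}),
\]
with $B$ independent of $V$. In the \emph{exponential fork-join queue} the $B^{(i)}$ are independent and exponential with rates $\mu_i>\lambda$.

\smallskip
\paragraph{\textbf{Closed forms.}}
Let $F(s_1,\dots,s_K)$ be analytic on a connected open set. We say that $F$ satisfies an \emph{algebraic differential equation} (ADE) \emph{in $s_1,\dots,s_p$} if there is a nonzero polynomial relation between $s_1,\dots,s_K$, $F$ and the partial derivatives of $F$ with respect to $s_1,\dots,s_p$. The ADE has \emph{size} $d$ if its degree and order are at most $d$.

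Let $t_F(r)$ be the transcendence degree over $\mathbb C$ of the coordinates together with all derivatives of $F$ of order at most $r$.
\begin{itemize}
\item $F$ is \emph{D-algebraic} if $t_F$ is bounded. Equivalently, $F$ satisfies an ADE in each variable separately. (Differentiating minimal such equations expresses all derivatives rationally in finitely many.)
\item $F$ is \emph{of one-variable type} if $t_F(r)=O(r)$.
\end{itemize}
By the chain rule, both classes are closed under arithmetic operations, composition (including fixing variables), implicit functions, differentiation, and passing from a gradient to its primitive. The second class contains the first, and also \emph{every} analytic function of one variable. There are $(r+1)(r+2)/2$ derivatives of order at most $r$ in two variables. Hence a function of one-variable type satisfies an ADE in $s_1,s_2$.

An \emph{analytic family} is a family of models satisfying Assumption 1, indexed by $\theta$ in a connected open set $\Theta\subset\mathbb R^m$, in which $\lambda$ and the law of $B$ are real-analytic in $\theta$. For the law we use, locally in $\theta$, a norm $\int e^{\delta|b|}\,|\cdot|(db)$.

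\begin{lemma}\label{L transfer}
{\rm(a)} Satisfying an ADE of size $d$ in $s_1,\dots,s_p$ is preserved under multiplication by a constant, under substitutions $s_i\mapsto\alpha_is_i+\beta_i$ with $\alpha_i\neq0$, and under locally uniform limits of holomorphic functions.

{\rm(b)} In an analytic family, let $F_\theta$ be $\psi$ or the LST of $S$. Either there is a $d$ such that every $F_\theta$ satisfies an ADE of size $d$ in $s_1,\dots,s_p$, or $F_\theta$ satisfies no ADE in these variables for almost every $\theta$. In the latter case the exceptional set is countable if $\Theta$ is an interval.
\end{lemma}

\begin{proof}
An ADE of size $d$ is a linear dependence in a fixed finite list of monomials in the coordinates and derivatives. It exists exactly when their Gram determinant over a real cube in the domain vanishes. This gives (a).

For (b) it suffices to show that these determinants are real-analytic in $\theta$. Let $P$ be the transition operator of the workload vector at arrival epochs, and put $W(x)=\sum_ie^{\delta x_i}$. For small $\delta$ we have $PW\leq\gamma W+K$ with $\gamma<1$. One long interarrival time empties the system, with probability bounded below on bounded sets. So the chain is $W$-uniformly ergodic \cite[Theorem 16.0.1]{MT}, and $1$ is a simple isolated eigenvalue of $P$ on the functions with $\sup|g|/W<\infty$. On this space $P$ is analytic in $\theta$, hence so is the eigenprojection \cite[Chapter VII]{Kato}. The law of $V$ is therefore analytic in total variation, and the claim follows.
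\end{proof}

\section{The analysis of the three-dimensional problem}\label{S three}

Consider models indexed by $\varepsilon\downarrow0$, with $\lambda\mean|B|^3$ bounded, in which
\begin{equation}\label{heavy}
1-\lambda\mean B^{(i)}\sim\varepsilon a_i,\qquad\lambda\mean B^{(i)}B^{(j)}\to\Sigma_{ij},\qquad i,j\leq3.
\end{equation}
Here $a_i>0$ and $\Sigma$ is positive definite. Then $\varepsilon(V^{(1)},V^{(2)},V^{(3)})$ converges in distribution to the vector $M=(M_1,M_2,M_3)$ of coordinatewise suprema of a Brownian motion with drift $-a$ and covariance $\Sigma$. This follows from (\ref{duality}) and the functional central limit theorem. Indeed, by Kolmogorov's inequality on dyadic blocks, $X^{(i)}$ is positive at some time after $t/\varepsilon^2$ with probability $O(1/t)$, uniformly in $\varepsilon$.

Write $\Sigma=LL^{\top}$, $x=L^{-1}u$, $b=L^{-1}a$ and $\cone=L^{-1}(0,\infty)^3$. With $W$ a standard Brownian motion,
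\[
\prb(M\leq u)=h(x,b):=\prb\big(x+bt+W(t)\in\cone\text{ for all }t\geq0\big).
\]
Dividing the path by $1+t$ and using the clock $t/(1+t)$ turns it into a Brownian bridge from $x$ to $b$. So $h(x,b)$ is the ratio of the killed and the free heat kernel at time $1$, a fact familiar from Weyl chambers \cite{BBO}. In particular, for any cone,
\begin{equation}\label{swap}
h(rx,b)=h(x,rb)=h(rb,x),\qquad r>0.
\end{equation}

Let $T$ be the spherical triangle cut out by $\cone$. Let $f_j$ be an orthonormal basis of real Dirichlet eigenfunctions of $T$, with $-\Delta f_j=\nu_j(\nu_j+1)f_j$. We call the $\nu_j$ the \emph{exponents}. They exceed $1$, since $T$ is smaller than a hemisphere. The heat kernel expansion of \cite[Lemma 1]{BS} gives, with $\hat x=x/|x|$,
\begin{equation}\label{series}
e^{x\cdot b}h(x,b)=\sum_{j\geq1}\sum_{m\geq0}\gamma_{j,m}\,(|x||b|)^{\nu_j+2m}f_j(\hat x)f_j(\hat b),
\end{equation}
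where $\gamma_{j,m}=(2\pi)^{3/2}2^{-\nu_j-2m-1/2}/(m!\,\Gamma(\nu_j+m+\frac32))$. There are $O(r^2)$ exponents below $r$, and $\|f_j\|_\infty=O(\nu_j)$. Moreover $\gamma_{j,m}\Gamma(\nu_j+2m+3)\leq C^{\nu_j+2m}$. So Laplace transforms of (\ref{series}) may be taken termwise at large arguments, also after inserting factors of polynomial growth in $\nu_j$.

\smallskip
\paragraph{\textbf{The exponential model.}}
For the rest of this section let $\Sigma_{ii}=2$ and $\Sigma_{ij}=1$ for $i\neq j$. This is the limit for exponential servers when $\lambda,\mu_1,\mu_2,\mu_3\to1$. We take
\[
Lx=(x_2+x_3,\;x_1+x_3,\;x_1+x_2).
\]
Then $T$ is a face of the regular tetrahedral tiling of the sphere, with angles $2\pi/3$. Its centre is $c=(1,1,1)/\sqrt3$. The vertex shared by the first two sides is $v=(1,1,-1)/\sqrt3$.

Call an eigenfunction, and its exponent, \emph{symmetric} if it is invariant under permutations of the coordinates. We choose each $f_j$ either symmetric or orthogonal to all symmetric functions; in the latter case $f_j(c)=0$. A symmetric exponent is \emph{minimal} if no smaller symmetric exponent is congruent to it modulo $1$.

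Take polar coordinates $(\theta,\varphi)$ about $v$ or $c$, with $\varphi=0$ on the arc joining these points. Let $e_m\sim\theta^{|m|}e^{im\varphi}$ be the regular separated solution of the eigenvalue equation. A symmetric eigenfunction has a local expansion
\[
f=\sum_mA_m(e_m+e_{-m}),
\]
with $m=\frac32,\frac92,\frac{15}2,\dots$ at $v$, and $m=0,3,6,\dots$ at $c$. Write $A(f)$ for the coefficient $A_{3/2}$ at $v$.

\begin{lemma}\label{L nonzero}
A minimal exponent $\nu$ has, up to a factor, only one symmetric eigenfunction $f$. It satisfies $A(f)\neq0$ and $f(c)\neq0$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be symmetric with exponent $\nu$, and suppose that its expansion at $v$ starts at $m\geq\frac92$. The harmonic function $|x|^\nu f(\hat x)$ extends oddly across the faces of $\cone$. The operator $\partial_1\partial_2\partial_3$ commutes with permutations and with the reflections in these faces. Applying it gives a symmetric harmonic function of degree $\nu-3$ which vanishes on the faces.

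Write $x=tv+\zeta$ with $\zeta\in v^\perp\cong\mathbb C$ and $\arg\zeta=\varphi$. Then $\partial_1\partial_2\partial_3$ is a nonzero multiple of $\partial_\zeta^3+\partial_{\bar\zeta}^3$, plus terms containing $\partial_t$. So the new function has exact order $|\zeta|^{m-3}$ at the edges, and its restriction to $T$ is a nonzero Dirichlet eigenfunction. Its exponent is $\nu-3$, because the other root $2-\nu$ is less than $1$. This contradicts minimality. Hence $A$ is injective on the symmetric eigenspace, which proves the first two assertions.

For the last one, let $O$ be the sum of the fourth powers of the infinitesimal rotations about the three coordinate axes. This is the cubic operator of crystal field theory \cite{AB}. It commutes with $\Delta$ and with all signed permutations. About either of the axes $v$ and $c$, let $J_0=-i\partial_\varphi$ and let $J_\pm$ be the ladder operators, so that $[J_0,J_\pm]=\pm J_\pm$. Up to factors $\pm i$, the three rotations are
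\[
J_0/\sqrt3+(\omega^kJ_++\omega^{-k}J_-)/\sqrt6,\qquad k=0,1,2,\quad\omega=e^{2\pi i/3}.
\]
Summing the fourth powers retains only the terms of weight $0$ and $\pm3$:
\begin{equation}\label{cubic}
O=O_0+\alpha J_-^3(2J_0-3)+\alpha J_+^3(2J_0+3),\qquad\alpha\neq0,
\end{equation}
with $O_0$ a polynomial in $J_0$ and $\Delta$. For $m\geq0$, $J_+e_m$ is a multiple of $e_{m+1}$. For $m\geq1$, $J_-e_m$ is a nonzero multiple of $e_{m-1}$. The mirror statements hold for negative $m$.

At $v$, the factors $2J_0\mp3$ in (\ref{cubic}) remove the singular terms that $e_{\pm3/2}$ would produce. The rest of $f$ is $O(\theta^{9/2})$. So $Of$ is $O(\theta^{1/2})$, with square integrable gradient. It is also symmetric and odd across the sides. Hence it lies in the symmetric eigenspace, and is a multiple of $f$.

If $f(c)=0$, the expansion at $c$ starts at some $m\geq3$. By (\ref{cubic}), $Of$ then contains $e_{m-3}$ with a nonzero coefficient. (For $m=3$, the terms $e_3$ and $e_{-3}$ contribute equally, by reflection symmetry.) This is impossible for a multiple of $f$.
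\end{proof}

\smallskip
\paragraph{\textbf{Exponents close to the integers.}}
The midpoints of the sides of $T$ are joined by a periodic billiard path which avoids the vertices. Spherical harmonics concentrated on this path are almost eigenfunctions.

\begin{lemma}\label{L close}
For every large $n\equiv6\pmod{12}$ there is a symmetric exponent $\nu$ with
\[
\exp(-n^C)\leq|\nu-n|\leq\exp(-\delta n).
\]
\end{lemma}

\begin{proof}
As $n\equiv2\pmod4$, the polynomial $y(p,q)=\im(p+iq)^n$ is symmetric in $p,q$ and odd in each. Let $\chi$ be smooth and even, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Put
\[
g=\chi(x_3)y(x_1,x_2)+\chi(x_2)y(x_1,x_3)+\chi(x_1)y(x_2,x_3).
\]
This function is smooth and symmetric. On the side $x_2+x_3=0$ the first two terms cancel, and the third vanishes because $x_1\geq1/\sqrt3$. So $g=0$ on $\partial T$.

Where a cutoff varies, the polynomial it multiplies has $p^2+q^2\leq\frac{15}{16}$. Hence $(\Delta+n(n+1))g=O(e^{-\delta n})$. At the interior point $(1,1,0)/\sqrt2$ we have $|g|=1$, and $\nabla g=O(n)$, so $\|g\|_2\geq\delta/n$. The spectral theorem on symmetric functions gives the upper bound. The lower bound is Lemma \ref{L lower} in the Appendix.
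\end{proof}

By a \emph{Dirichlet series} we mean $F(k)=\sum_\sigma F_\sigma k^{-\sigma}$, with positive exponents $\sigma$ tending to infinity, absolutely convergent for large $k$.

\begin{proposition}\label{P criterion}
A Dirichlet series with $F_{\nu+1}\neq0$ for every minimal exponent $\nu$ satisfies no ADE.
\end{proposition}

\begin{proof}
Suppose it does. By Lemma \ref{L Ostrowski} in the Appendix, these numbers $\nu+1$ lie in the additive semigroup generated by some positive $\ell_1,\dots,\ell_d$, and we may include $1$ among the $\ell_i$. Every symmetric exponent is congruent to a minimal one which is no larger. So the difference $\epsilon_n=\nu-n$ in Lemma \ref{L close} equals $\ell\cdot z_n$ for some $z_n\in\mathbb Z^d$ with $|z_n|=O(n)$.

Fix the constant $C$ of that lemma. Choose $n_1<\dots<n_{d+1}$, all congruent to $6$ modulo $12$, with $n_1$ large and $0\leq n_{i+1}-n_i^{C+1}\leq12$. By Cramer's rule there is a nontrivial integer relation $\sum q_iz_{n_i}=0$ with $|q_i|\leq n_1^{C'}$, where $C'$ does not depend on $n_1$. Then $\sum q_i\epsilon_{n_i}=0$. Let $i$ be the first index with $q_i\neq0$. Since $\epsilon_{n_{d+1}}\neq0$ we have $i\leq d$, and
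\[
\exp(-n_i^C)\leq|\epsilon_{n_i}|\leq d\,n_1^{C'}\exp(-\delta n_i^{C+1}).
\]
This is false for large $n_1$.
\end{proof}

\section{The $K$-dimensional fork-join queue}\label{S K}

\paragraph{\textbf{The transform of the response time.}}
Take $\mu_1=\mu_2=\mu_3=1$, $\mu_i=2$ for $i>3$, and $\lambda=1-\varepsilon$. Then $\varepsilon S$ converges in distribution to $M_*=\max(M_1,M_2,M_3)$, with $a=(1,1,1)$. Since $L^{-1}a=\frac{\sqrt3}2c$, (\ref{swap}) gives $\prb(\frac34M_*\leq r)=h(rc,c)$. By (\ref{series}),
\begin{equation}\label{response}
\frac{\mean e^{-\frac34(k-1)M_*}}{k-1}=\sum_{j,m}\gamma_{j,m}\Gamma(\nu_j+2m+1)f_j(c)^2\,k^{-\nu_j-2m-1}.
\end{equation}

\begin{theorem}\label{T transform}
For three identical exponential servers, the LST of the response time satisfies no ADE, for all but countably many loads in $(0,1)$. For any $K\geq3$, the same holds for almost every stable vector $(\lambda,\mu_1,\dots,\mu_K)$.
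\end{theorem}

\begin{proof}
Otherwise Lemma \ref{L transfer} gives an ADE for the LST of $M_*$, and hence for (\ref{response}). This contradicts Lemma \ref{L nonzero} and Proposition \ref{P criterion}.
\end{proof}

\smallskip
\paragraph{\textbf{The mean response time.}}
A complicated distribution may still have a simple mean, so the mean needs its own argument. Choose the time unit such that $\lambda=1$, and write $\bar S(\mu_1,\dots,\mu_K)=\mean S$. We shall find a Dirichlet series in the behaviour of $\bar S$ when two servers are much closer to saturation than a third.

\begin{theorem}\label{T mean}
For every $K\geq3$, the mean response time $\bar S$ of the exponential fork-join queue satisfies no ADE in $\mu_1$. In particular it is not D-algebraic on any open set of stable rates.
\end{theorem}

\begin{proof}
\emph{Step 1: heavy traffic with complex rates.}
Jobs leave in order of arrival, so the number of jobs in the system is the largest queue length. The queue lengths are jointly distributed as $\sup_t(N_0(t)-N_i(t))$, where the $N_i$ are independent Poisson processes with rates $\mu_i$, and $\mu_0=1$. By Little's law,
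\begin{equation}\label{Little}
\bar S=\sum_{n\geq1}\prb\big(N_0-N_i\text{ reaches }n\text{ for some }i\big).
\end{equation}
Each probability is a sum, over paths of the jump chain, of products of factors $\mu_i/\sum_j\mu_j$. Allow complex rates, and suppose that $\vartheta>0$ satisfies
\begin{equation}\label{super}
e^\vartheta-1+|\mu_i|(e^{-\vartheta}-1)+\sum_{j=0}^K|\mu_j|-\Big|\sum_{j=0}^K\mu_j\Big|\leq0,\qquad i=1,\dots,K.
\end{equation}
This says that $e^{\vartheta(N_0-N_i)}$ is superharmonic for the absolute values of the factors. So the $n$th term of (\ref{Little}) converges absolutely and is at most $Ke^{-\vartheta n}$ in modulus, and $|\bar S|\leq K/\vartheta$. In particular $\bar S$ is analytic on $(1,\infty)^K$.

Put $\mu_i=1+\varepsilon a_i$ for $i\leq3$ and $\mu_i=2$ otherwise. Let $a$ be complex, within distance $\eta$ of a positive vector $a^0$. Take $\vartheta=\varepsilon\vartheta_0$ with $\vartheta_0=\frac12\min_ia_i^0$. The left side of (\ref{super}) is at most $\varepsilon^2(2\eta^2-\vartheta_0(\vartheta_0-\eta))+O(\varepsilon^3)$, which is negative for small $\eta$ and $\varepsilon$. So $\varepsilon\bar S$ is holomorphic and uniformly bounded near $a^0$.

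For real $a$ we have $\varepsilon\bar S\to\mean\max(M_1,M_2,M_3)$. Uniform integrability holds because $V^{(i)}+B^{(i)}$ is exponential with rate $\mu_i-1$. By Vitali's theorem the convergence is uniform on a complex neighbourhood of $a^0$. Taking $\mu_3=2$ instead gives the limit $\mean\max(M_1,M_2)$.

Suppose now that $\bar S$ satisfies an ADE in $\mu_1$. By symmetry it does so in every rate, and is D-algebraic. By Lemma \ref{L transfer}(a), both limits are D-algebraic in $a$. Their difference is a constant multiple of
\[
G(b)=\int_0^\infty\big(h_{12}(rc,b)-h(rc,b)\big)\,dr,\qquad b\in\cone,
\]
where $h_{12}$ is the survival probability in the wedge bounded by the first two faces. So $G$ is D-algebraic.

\emph{Step 2: expansion at an edge.}
By (\ref{swap}),
\[
G(b)=\int_0^\infty e^{-r\,c\cdot b}R(rb)\,dr,\qquad R(x):=e^{c\cdot x}\big(h_{12}(x,c)-h(x,c)\big).
\]
The function $R$ solves $\Delta R=R$ in $\cone$, vanishes on the first two faces, and is symmetric in $x_1,x_2$. Let $\mathbf n=(1,1,0)/\sqrt2$. The difference $h_{12}-h$ is at most the probability $e^{-2(c\cdot\mathbf n)(x\cdot\mathbf n)}$ of hitting the plane of the third face. Since $c-2(c\cdot\mathbf n)\mathbf n=-v$, we get $0\leq R(x)\leq e^{-v\cdot x}$.

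Put $b=v+\zeta$, with $\zeta\in v^\perp\cong\mathbb C$ as before. Then $c\cdot b=\frac13+\frac{\sqrt2}3(\zeta+\bar\zeta)$. Separation of variables about the edge gives the standard expansion \cite{Dauge}
\begin{equation}\label{edge}
R(r(v+\zeta))=\sum_{m+2l<N}\alpha_{m,l}(r)\,|\zeta|^{2l}(\zeta^m+\bar\zeta^m)+O\big((1+r)^N|\zeta|^N\big).
\end{equation}
Here $m\in\{\frac32,\frac92,\dots\}$, $l\geq0$, $\alpha_{m,l}(r)=O((1+r)^{m+2l})$, and the expansion may be differentiated in $\zeta,\bar\zeta$. The bounds are uniform for $r>0$ and small $|\zeta|$. To see this, apply the local expansion on the ball of radius $\delta\min(r,1)$ about $rv$, where $|R|\leq1$. Outside half that ball, $(1+r)|\zeta|$ is bounded below, and the bounds follow from $|R|\leq1$ and ordinary elliptic estimates.

Integrating (\ref{edge}) gives a differentiable asymptotic expansion
\[
G(v+\zeta)\sim\zeta^{3/2}G_+(\zeta,\bar\zeta)+\bar\zeta^{3/2}G_+(\bar\zeta,\zeta),
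\]
with $G_+$ a formal power series. Polynomial relations between derivatives pass to the expansion, in which $\zeta$ and $\bar\zeta$ may be treated as independent variables. So the derivatives of the expansion generate a ring of finite transcendence degree. The same is true after the automorphism $\zeta^{1/2}\mapsto-\zeta^{1/2}$, which commutes with differentiation. Subtracting, it is true for $G_+$, and hence for $G_+(0,w)$. The last series is the Taylor series of
\[
\tilde\alpha(k)=\int_0^\infty e^{-kr}\alpha_{3/2,0}(r)\,dr\qquad\text{at }k=\tfrac13+\tfrac{\sqrt2}3w.
\]
Thus $\tilde\alpha$, which is holomorphic for $\re k>0$, satisfies an ADE.

\emph{Step 3: the Dirichlet series.}
The coefficient $\alpha_{3/2,0}(r)$ is the limit of $R(r(v+\zeta))/(2\zeta^{3/2})$ as $\zeta\downarrow0$. Since $h_{12}(x,c)$ is invariant under translation along $v$, it contributes $C_0r^{3/2}e^{r/3}$ for a constant $C_0$. For $h$ we take the limit termwise in (\ref{series}). This is justified by the local estimate $|f_j|\leq C\|f_j\|_\infty(\nu_j\theta)^{3/2}$ at $v$. For large $k$ we obtain
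\[
\frac{C_0\Gamma(\frac52)}{(k-\frac13)^{5/2}}-\tilde\alpha(k)=\sum_{j,m}\gamma_{j,m}\Gamma(\nu_j+2m+1)f_j(c)A(f_j)\,k^{-\nu_j-2m-1},
\]
where only symmetric $f_j$ occur. The left side is D-algebraic. For minimal $\nu$, Lemma \ref{L nonzero} shows that the coefficient of $k^{-\nu-1}$ consists of a single nonzero term. This contradicts Proposition \ref{P criterion}.
\end{proof}

\section{The general workload/reinsurance problem}\label{S general}

For general service times, the solution for two queues already contains a conformal mapping which need not be explicit. The appropriate question is therefore whether $\psi$ is of one-variable type.

We return to an arbitrary pair $(\Sigma,a)$ in (\ref{heavy}). Call it \emph{non-resonant} if $1,\nu_1,\nu_2,\dots$ are linearly independent over $\mathbb Q$ and $f_j(\hat b)\neq0$ for all $j$. The first condition depends only on the correlations $\Sigma_{ij}/\sqrt{\Sigma_{ii}\Sigma_{jj}}$. By Lemma \ref{L generic} in the Appendix it holds for almost all of them. The second condition then holds for almost every $a$.

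\begin{proposition}\label{P partial}
For a non-resonant pair, the LST of $M$ satisfies no ADE in $s_1,s_2$.
\end{proposition}

\begin{proof}
Keep $\Sigma$ fixed. By scaling we may restrict to $|b|=1$. Write $\Psi_b$ for the LST of $M$, and put $\sigma=(L^\top)^{-1}b$. For $\re k_i>\sigma_i$,
\[
H_b(k):=\frac{\Psi_b(k-\sigma)}{\prod_i(k_i-\sigma_i)}=\int_{(0,\infty)^3}e^{-k\cdot u}e^{x\cdot b}h(x,b)\,du.
\]
By (\ref{series}), $H_b=\sum_jf_j(b)H_j$ when all $\re k_i$ are large. Here $H_j$ does not depend on $b$, and is a series of homogeneous functions of degrees $-\nu_j-2m-3$, $m\geq0$.

Suppose the proposition fails at a non-resonant $b^0$. Then $H_{b^0}$ satisfies an ADE $P[H]=0$ in $k_1,k_2$, say of order $d$. For any sequence $z=(z_j)$ of polynomial growth, expand
\[
P\Big[\sum_jz_jH_j\Big]=\sum_Iz^IP_I(k)
\]
over finitely supported multi-indices $I$. Each $P_I$ is a series of homogeneous functions with degrees in $\mathbb Z-\sum_jI_j\nu_j$. By non-resonance, these sets of degrees are disjoint for different $I$. Take $z_j=f_j(b^0)\neq0$ and use the uniqueness of generalized power series along rays. It follows that every $P_I$ vanishes. Consequently \emph{every finite linear combination of the functions $H_b$, $b\in T$, satisfies $P[H]=0$}.

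As $b$ varies, $\sigma$ ranges over an open part of the ellipsoid $\sigma^\top\Sigma\sigma=1$. The normal $\Sigma\sigma=a$ has $a_3>0$, so $(\sigma_1,\sigma_2)$ are local coordinates. For $p,q>0$ and small $\eta$, let $b$ near $b^0$ have coordinates $(\sigma_1^0-\eta p,\sigma^0_2-\eta q)$. As $\eta\downarrow0$,
\[
\eta^2H_b(\sigma^0_1+\eta y_1,\,\sigma^0_2+\eta y_2,\,\sigma^0_3+1)\longrightarrow\frac{\Psi_{b^0}(0,0,1)}{(y_1+p)(y_2+q)},
\]
locally uniformly for $\re y_1,\re y_2>0$. The derivatives of the limit at $y=(1,1)$ are nonzero multiples of $(1+p)^{-i-1}(1+q)^{-j-1}$. These are linearly independent functions of $(p,q)$. We can therefore choose $N=(d+1)(d+2)/2$ points $b_1,\dots,b_N$ such that
\[
\det\big(\partial_1^i\partial_2^jH_{b_l}(k)\big)_{i+j\leq d,\ l\leq N}
\]
is nonzero on an open set of $k$. At such $k$, linear combinations of the $H_{b_l}$ give arbitrary values to all the derivatives occurring in $P$. Hence $P$ is the zero polynomial, a contradiction.
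\end{proof}

\begin{theorem}\label{T general}
Let $K\geq3$, and consider an analytic family which contains a sequence (\ref{heavy}) with a non-resonant limit. For almost every parameter, the derivatives $\partial_1^i\partial_2^j\psi$, $i,j\geq0$, are algebraically independent over $\mathbb C(s_1,\dots,s_K)$. Hence neither $\psi$ nor the Laplace transform of the joint survival probability is of one-variable type. In particular this holds:
\begin{itemize}
\item[(a)] for all but countably many $\lambda\in(0,1)$, if $B$ is any vector with unit means and an exponential moment whose matrix $(\mean B^{(i)}B^{(j)})_{i,j\leq3}$ lies outside a fixed Lebesgue null set;
\item[(b)] for almost all stable parameters, if the $B^{(i)}$ are independent and each is a mixture of two exponential distributions;
\item[(c)] for almost all stable rates in the exponential fork-join queue with an additional dedicated Poisson stream at each server.
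\end{itemize}
\end{theorem}

\begin{proof}
If the first assertion fails, Lemma \ref{L transfer}(b) gives an ADE in $s_1,s_2$ of a fixed size throughout the family. By Lemma \ref{L transfer}(a) we may scale $s_4,\dots,s_K$ to zero and then pass to the heavy traffic limit. This contradicts Proposition \ref{P partial}.

In (a) the limit is $(\Sigma,\mathbf1)$, with $\Sigma$ the given matrix. Write $\Sigma=D\Sigma_0D$, with $D$ positive diagonal and $\Sigma_0$ a correlation matrix. The pair $(\Sigma_0,D^{-1}\mathbf1)$ has the same cone and the same $b$. So almost every $\Sigma$ gives a non-resonant limit.

In (b) and (c) the stable parameters form a connected open set. Every $a$ is attainable, with correlations $y_iy_j$ for any $y\in(0,1/\sqrt2)^3$. Here $y_i^2=(\mean B^{(i)})^2/\mean[(B^{(i)})^2]$ in (b), and $y_i^2=\lambda_0/(2\mu_i)$ in (c), with $\lambda_0$ the rate of the common stream. These correlations fill an open set, so a non-resonant limit exists.
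\end{proof}

\section{Relation with other models}\label{S relation}

\paragraph{\textbf{Two queues.}}
The generating function of \cite{FH} is algebraic in the rates as well as in its arguments. The mean response time is a contour integral of an algebraic function built from it, and is therefore D-algebraic. So the condition $K\geq3$ in Theorem \ref{T mean} is sharp. For general service times and $K=2$ one has \cite[Section 6]{BBRW}
\[
\psi(s_1,s_2)=\frac{s_2\psi_1(s_1)+s_1\psi_2(s_2)}{s_1+s_2-\lambda(1-\phi(s_1,s_2))},
\]
with boundary functions $\psi_1,\psi_2$. This is of one-variable type whenever $\phi$ is. In cases (b) and (c) of Theorem \ref{T general}, $\phi$ is rational and yet $\psi$ is not of one-variable type.

\smallskip
\paragraph{\textbf{Ordered service times.}}
If $B^{(1)}\geq\dots\geq B^{(K)}$, then \cite[Proposition 2]{BBRW} expresses $\psi$ rationally in $s$, $\phi$ and roots of the kernel. So $\psi$ is algebraic when $\phi$ is rational. There is no conflict with Theorem \ref{T general}. For ordered service times, (\ref{heavy}) forces $\lambda\mean(B^{(1)}-B^{(3)})\to0$, and the limiting matrix $\Sigma$ would be singular.

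\section{Conclusions and future work}\label{S conclusions}

With three or more exponential servers, no D-algebraic formula in the rates gives the mean response time. For generic service times or claim sizes, the joint transform cannot be reduced to functions of one variable. These results do not exclude infinite series or general integral representations. Theorems \ref{T transform} and \ref{T mean}, unlike Theorem \ref{T general}, also leave room for functions such as $\Gamma$, which satisfy no ADE themselves.

Three questions remain open. Theorem \ref{T mean} concerns the mean as a function of all the rates, and does not decide the nature of its restriction to identical servers. The exceptional sets in Theorems \ref{T transform} and \ref{T general} are not identified. Finally, we do not know whether the conclusion of Theorem \ref{T general} holds for exponential servers without dedicated arrivals.

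\section{Appendix}

The first lemma is a form of Ostrowski's theorem \cite{Ostrowski}; see also \cite{GS}.

\begin{lemma}\label{L Ostrowski}
If a Dirichlet series $F$ satisfies an ADE, the exponents with nonzero coefficient lie in a finitely generated additive semigroup of positive numbers.
\end{lemma}

\begin{proof}
Let $D=k\,d/dk$, and let $P(k,F,DF,\dots,D^rF)=0$ be an equation of least degree $d$. By minimality, the derivatives $P_i=\partial P/\partial(D^iF)$ do not all vanish at $F$. Let $k^{-\beta}$ be the largest power occurring in any of these series, with coefficient $p_i$ in $P_i$. Put $\chi(\sigma)=\sum_ip_i(-\sigma)^i$. Choose $N>|\beta|+d$ such that $\chi$ has no zero in $[N,\infty)$.

Write $F=F_0+k^{-N}g$, where $F_0$ contains the terms with $\sigma\leq N$. Multiply the equation by $k^{\beta+N}$ and expand it in $g,Dg,\dots$. The coefficients are finite sums of real powers of $k$. The linear part is $\chi(N-D)g$, plus terms with negative powers of $k$. The nonlinear part has only negative powers, as $N>\beta+d$. So has the constant part, because $g$ has. Thus
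\[
\chi(N-D)g=\sum_{\ell\in\Lambda}k^{-\ell}Q_\ell(g,Dg,\dots),
\]
with $\Lambda\subset(0,\infty)$ finite and polynomials $Q_\ell$. By induction, every exponent of $g$ is a sum of elements of $\Lambda$.
\end{proof}

The next lemma concerns the tetrahedral triangle of Section \ref{S three}. We use the following consequence of the measure of algebraic independence of Chudnovsky and Philibert \cite{Philibert}. \emph{Let $\Omega_0$ be a primitive period of a lattice with algebraic invariants, and $\eta_0$ the associated quasi-period. There is a constant $C$ such that every nonzero $Q\in\mathbb Z[X]$, with coefficients at most $H$ in modulus, satisfies}
\begin{equation}\label{measure}
|Q(\eta_0/\Omega_0)|\geq\exp\big(-C(1+\deg Q+\log H)^C\big).
\end{equation}

\begin{lemma}\label{L lower}
There is a $C$ such that $|\nu-n|\geq\exp(-n^C)$ for every symmetric exponent $\nu$ and every large $n$ divisible by $3$.
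\end{lemma}

\begin{proof}
We construct a Green function at exponent $n$, from integrals in the style of Whittaker and Eichler. Call a quantity \emph{moderate} if it is at most $\exp(n^C)$ in modulus. We may assume $|\nu-n|\leq1$.

\emph{Step 1: passage to a torus.}
Use a stereographic coordinate $z$ in which the metric is $8|dz|^2/(1+2|z|^2)^2$ and the vertices of the tetrahedron are $0,1,\omega,\omega^2$. Let $T$ be the face with vertices $0,1,\omega$; on it $|z|\leq2$. Let $f$ be a symmetric eigenfunction with exponent $\nu$, normalized by $\max|f|=f(p)=1$.

If $\mathbf n$ is the inward unit normal of a side, then $-\Delta\log(1+x\cdot\mathbf n)=1$ on the sphere. The maximum principle gives $|f|\leq\nu(\nu+1)\log(1+x\cdot\mathbf n)$. So $p$ is at distance at least $\delta n^{-2}$ from $\partial T$.

Odd reflection in the sides changes the sign of $f$ on going round a vertex. As in \cite{TW}, $f$ thus extends to the torus $E:\ y^2=z(1-z^3)$, and is odd in $y$. We give $E$ the metric pulled back from the sphere. In a local parameter the eigenvalue equation has smooth coefficients, also at the branch points. Isolated singularities of bounded solutions are therefore removable.

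\emph{Step 2: solutions with exponent $n$.}
Put
\[
\kappa_z(t)=\frac{(t-z)(1+2t\bar z)}{1+2|z|^2},\qquad\kappa_z(t)^n=\sum_{k=0}^{2n}t^kY_k(z).
\]
For fixed $t$, $\kappa_z(t)$ is an isotropic linear form in the Cartesian coordinates of $z$. So the $Y_k$ are spherical harmonics of degree $n$. They are moderate, and $\overline{Y_k}=(-2)^{k-n}Y_{2n-k}$.

Let $U(t)$ be the Taylor polynomial of degree $n$ at $p$ of $y^{2n+1}((t-p)/\kappa_p(t))^{n+1}$, where now $y^2=t(1-t^3)$, on the sheet with $f(p)=1$. Its coefficients are moderate, by Cauchy's estimates. For a polynomial $Q(t)=\sum_{j=0}^{2n}q_jt^j$, define a multivalued function on $E$ by
\[
w=\int^{z}\kappa_z(t)^n\Big(\frac{U(t)}{(t-p)^{n+1}}+Q(t)\Big)\frac{dt}{y^{2n+1}},
\]
with a fixed base point away from $T$ and the vertices. The integrand is holomorphic in $t$, also at infinity, except over $p$ and at the branch points. It vanishes at $t=z$, so $\partial_z\partial_{\bar z}$ passes under the integral. Hence $(\Delta+n(n+1))w=0$.

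Near a pole $t=t_0$, expand $(t-z)^n=\sum_k\binom nk(t-t_0)^k(t_0-z)^{n-k}$ and integrate termwise. At a branch point, the remaining factor is $(t-t_0)^{-n-1/2}$ times a power series. The upper limit then produces only positive powers of $(z-t_0)^{1/2}$. So $w$ is bounded and locally single-valued there.

At the two points over $p$, the same computation gives $w=\pm Y\log(z-p)$ plus a bounded single-valued function. Here $Y(z)$ is the residue of $\kappa_z(t)^n\kappa_p(t)^{-n-1}dt$ at $p$. This differential is invariant under rotations of the sphere, because $i\kappa_z(t)\partial_t$ generates the rotations about $z$. Rotating $p$ to $0$ turns $Y$ into $Y_n$, so $Y$ is real and $Y(p)=1$. Thus $\re w=\pm\log|z-p|+O(1)$, and $\re w$ is locally single-valued.

If the $q_j$ are moderate, so is the $L^1$ norm of $w$ on $E$ cut along paths of bounded length. Indeed, use the expansions above with Cauchy's estimates within distance $n^{-3}$ of the poles. Elsewhere, integrate along paths which avoid these discs.

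\emph{Step 3: cancelling the periods.}
Let $\mathcal L_0$ be a cycle of $E$ around the segment $[0,1]$, and $\mathcal L_1$ its image under $(t,y)\mapsto(\omega t,\omega^2y)$. They form a homology basis. The periods of $w$ are spherical harmonics in $z$. Those due to $U$ are combinations of the $Y_k$ with moderate coefficients. We choose $Q$ to cancel their real parts.

Substitute $s=t^3$, and reduce modulo exact differentials to convergent Beta integrals. The periods of $t^my^{-2n-1}dt$, $0\leq m\leq4n$, are then
\[
\tfrac23\Bt(\alpha,\beta)\quad\text{and}\quad\tfrac23\omega^{m-1}\Bt(\alpha,\beta),\qquad\alpha=\tfrac13(m-n+\tfrac12),\quad\beta=\tfrac12-n,
\]
with $\Bt(\alpha,\beta)=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$. For $m\equiv1\pmod3$ they vanish, since $\alpha+\beta$ is a nonpositive integer. Put
\[
a_m=\frac{\Bt(\alpha,\beta)}{\Bt(\frac16,\frac12)}\ \ (m\equiv0),\qquad b_m=\frac{\Bt(\alpha,\beta)}{\Bt(-\frac16,\frac12)}\ \ (m\equiv2),\qquad\tau=\frac{\Bt(-\frac16,\frac12)}{\Bt(\frac16,\frac12)},
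\]
and let $a_m$ and $b_m$ be zero in the other classes modulo $3$. The $a_m$ and $b_m$ are rational, with moderate numerators and denominators. The real number $\tau$ is the ratio of the periods of $dt/(ty)$ and $dt/y$ along $\mathcal L_0$. The map $(t,y)\mapsto(1/t,2y/t^2)$ puts $E$ in Weierstrass form with $g_2=0$, $g_3=4$, and shows that $\tau=-\eta_0/\Omega_0$.

Let $\mathsf A=(a_{j+k})$ and $\mathsf B=(b_{j+k})$, $0\leq j,k\leq2n$. Identify vectors with harmonics through the $Y_k$. Up to the real factor $\frac23\Bt(\frac16,\frac12)$, the periods due to $Q$ are $\mathsf Aq+\tau\mathsf Bq$ and $\bar\omega\mathsf Aq+\omega\tau\mathsf Bq$. Their real parts, as functions on the sphere, are $\re Z$ and $\re(\bar\omega Z)$, where
\[
Z=\mathsf Aq+\tau\mathsf{JB}\bar q=(\mathsf A+\tau\mathsf{JB})\re q+i(\mathsf A-\tau\mathsf{JB})\im q
\]
and $\mathsf J$ is the rational matrix sending $Y_k$ to $\overline{Y_k}$. It therefore suffices to show that $\mathsf A\pm\tau\mathsf{JB}$ have moderate inverses.

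Sorting indices modulo $3$ splits $\mathsf A$ into three square Hankel blocks, of sizes $\frac{2n}3+1$, $\frac{2n}3$ and $\frac{2n}3$. Each is nonsingular, by the classical determinant of Jacobi moments
\[
\det\big(\Bt(\alpha+i+j,\beta)\big)_{0\leq i,j<N}=\prod_{i=0}^{N-1}\frac{i!\,\Gamma(\alpha+i)\Gamma(\beta+i)}{\Gamma(\alpha+\beta+N+i-1)},
\]
in which $\alpha\in\frac16+\mathbb Z$ and $\beta\in\frac12+\mathbb Z$. So $\det(\mathsf A+X\mathsf{JB})$ is a nonzero polynomial of degree at most $2n+1$. After multiplication by a moderate integer it has moderate integer coefficients. By (\ref{measure}), the reciprocals of its values at $\pm\tau$ are moderate. Cramer's rule now gives a moderate $q$ for which $\re w$ is single-valued on $E$.

\emph{Step 4: Green's identity.}
We have $(\Delta+n(n+1))\re w=2\pi(\delta_+-\delta_-)$, with unit masses at the two points over $p$. There $f=1$ and $f=-1$ respectively. Testing against $f$ gives
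\[
4\pi=(n-\nu)(n+\nu+1)\int_Ef\,\re w .
\]
The integral is moderate, and the lemma follows.
\end{proof}

For generic Euclidean domains, rational independence of the eigenvalues is proved by shape derivatives in \cite{PS}. Here only three parameters are available.

\begin{lemma}\label{L generic}
For almost every spherical triangle, $1,\nu_1,\nu_2,\dots$ are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Every triangle is congruent to one of the form
\[
T(\alpha,w)=\{x:\ |x|=1,\ 0<\arg(x_1+ix_2)<\alpha,\ x_3>-w_1x_1-w_2x_2\}.
\]
The parameters $(\alpha,w)\in(0,\pi)\times\mathbb R^2$ are smooth coordinates on the correlation matrices, which are the Gram matrices of the inward unit normals. Fix $\alpha$ with $y=\pi/\alpha$ irrational. Fix $w$ with a nonzero component $w_0$ in the direction $\alpha/2$.

Pull $T(\alpha,tw)$ back to $T(\alpha,0)$ by a shear. This gives an analytic family of Dirichlet forms, so the exponents can be listed as analytic functions of $t\in\mathbb R$ \cite[Theorem VII.3.9 and Remark VII.4.22]{Kato}. At $t=0$ they are the distinct numbers $\nu_{k,l}=m+2l+1$, with $m=ky$, $k\geq1$, $l\geq0$. The eigenfunctions are
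\[
(\sin\theta)^m\,C_{2l+1}^{(m+1/2)}(\cos\theta)\sin m\varphi,
\]
with $C_{2l+1}^{(m+1/2)}$ a Gegenbauer polynomial. Only the equatorial side moves, with normal velocity $w_1\cos\varphi+w_2\sin\varphi$. Hadamard's formula and the Gegenbauer norms give
\[
\nu_{k,l}'(0)=-\frac{8w_0\sin(\alpha/2)}{\pi\alpha}\,g_{k,l}(y),\qquad g_{k,l}(y)=\frac{4m^2}{4m^2-1}\,\frac{\Gamma(l+\frac32)\,\Gamma(m+l+\frac32)}{l!\,\Gamma(m+l+1)}.
\]

The meromorphic functions $g_{k,l}$ are linearly independent. Indeed, a finite combination has the form
\[
\sum_kr_k(y)\,\Gamma(ky+\tfrac32)/\Gamma(ky+1)
\]
with $r_k$ rational. If the index $k$ occurs then $r_k\neq0$, since the functions $(m+\frac32)_l/(m+1)_l$ acquire a new pole at $m=-l$ for each $l\geq1$. Let $k_0$ be the largest index which occurs. For large integers $N$, the term $k_0$ has a pole at $y=-N-1/(2k_0)$, and no other term does.

So, for all but countably many $\alpha$, the numbers $\nu'_{k,l}(0)$ are linearly independent over $\mathbb Q$. Each nontrivial integer relation between $1$ and the $\nu_{k,l}(t)$ then holds only at isolated values of $t$. There are countably many relations, and the exceptional set is Borel because the ordered eigenvalues are continuous. Fubini's theorem completes the proof.
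\end{proof}

\end{document}
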